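\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hA}{\widehat{A}}

\begin{document}
\title{Maximal quasi-projective open subsets\\ and Helly's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Benoist's theorem that the maximal quasi-projective open subvarieties of a normal variety are finite in number. The argument applies Helly's theorem to the boundary divisors of finitely many affine open subsets, and otherwise relies on the classical theory of Picard varieties. It also yields an explicit bound for the number of points to be tested in the Chevalley-Kleiman criterion.
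\end{abstract}

We work over an algebraically closed field $k$. Varieties are integral, separated and of finite type over $k$, and their points are understood to be closed. This note gives a new proof of the following result of Benoist (\cite{Ben} Theorem 1).

\begin{thm}\label{main}
If $X$ is a normal variety, only finitely many open subvarieties of $X$ are maximal among the quasi-projective ones.
\end{thm}

The extension to an arbitrary base field is derived at the end of the text (Theorem \ref{anyfield}).

The statement was conjectured by Bia\l ynicki-Birula \cite{BB}. W\l odarczyk \cite{Wlo} established it for open subsets of complete normal varieties on which the group of Weil divisors modulo Cartier divisors has finite rank. Benoist's proof of the general case starts from a Nagata compactification and runs W\l odarczyk's argument, with two additional ingredients. One is a stratification of Boissi\`ere, Gabber and Serman \cite{BGS} that controls the Cartier loci of all Weil divisors, and rests on the Ramanujam-Samuel theorem. The other is the invariance of ampleness on an open subset under algebraic equivalence, for which he combines \cite{BGS}, a theorem of P\'epin \cite{Pep} on extending line bundles to blow-ups, and a numerical lemma of \cite{Wlo}.

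None of these results is needed below. The only substantial input that we keep is the theorem of the base (Theorem \ref{base}), which is used in \cite{Ben} as well. Our argument also proves the Chevalley-Kleiman criterion for normal varieties (\cite{Ben} Corollary 2) in an effective form.

\begin{cor}\label{CK}
Let $X$ be a normal variety, and let $g$ and $\rho$ be the integers defined after Theorem \ref{base}. If any $\rho+g+1$ points of $X$ have a common affine neighbourhood, then $X$ is quasi-projective.
\end{cor}

Bounds in terms of the Picard number, in the complete $\Q$-factorial case, go back to Kleiman \cite{Kle}; see also \cite{Wlo} and \cite{Far}.

\vspace{1em}

Here is the idea. As in \cite{Kle} and \cite{Wlo}, an ample line bundle will come from convexity relations between divisor classes. The relation between two positive combinations of divisors that drives \cite{Wlo} and \cite{Ben} is essentially a Radon partition. Using Helly's theorem instead, together with the fact that $X^n$ is noetherian, we obtain the finiteness in one step.

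The obstacle is that $\Cl(X)\otimes\Q$ may be infinite-dimensional. We do not deal with it by passing to algebraic equivalence, which forgets where a divisor is Cartier. Given a subset $S$ of $X$, we only divide by line bundles coming from an abelian variety to which a neighbourhood of $S$ maps. Such line bundles are harmless, because a sufficiently ample line bundle on that abelian variety absorbs them. It turns out that this is enough to reach a finite-dimensional space.

\vspace{1em}

Both statements above are consequences of the next proposition.

\begin{prop}\label{key}
Let $X$ be a normal variety and set $n=\rho+g+1$. There is a finite set $\mathcal{W}$ of quasi-projective open subvarieties of $X$ with the following property. If $S$ is a nonempty subset of $X$, and if every subset of $S$ with at most $n$ elements lies in an affine open subset of $X$, then $S$ is contained in a member of $\mathcal{W}$.
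\end{prop}

\begin{proof}[\textbf{Proof of Theorem \ref{main} and Corollary \ref{CK}}]
Finite subsets of a quasi-projective variety have affine neighbourhoods. Hence a maximal quasi-projective open subvariety of $X$ is contained in a member of $\mathcal{W}$, and is equal to it by maximality. For the corollary, take $S=X$.
\end{proof}

It remains to prove Proposition \ref{key}. This requires three short lemmas. Lemma \ref{descent} produces the morphisms to abelian varieties, Lemma \ref{pure} produces the divisors, and Lemma \ref{glue} turns relations between these divisors into an ample line bundle.

\vspace{1em}

We begin with the classical facts that will be used. For a normal variety $Z$, we view $\Pic(Z)$ as a subgroup of the group $\Cl(Z)$ of Weil divisor classes. For an abelian variety $A$, we write $\hA=\Pic^0(A)$, both for the dual abelian variety and for its group of points.

\begin{thm}[Theorem of the base]\label{base}
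Let $Z$ be a normal projective variety and let $\alpha:Z\dashrightarrow A$ be its rational Albanese map, which is defined on the smooth locus $Z^{\mathrm{sm}}$. The cokernel of $\alpha^*:\hA\to\Pic(Z^{\mathrm{sm}})=\Cl(Z)$ is finitely generated.
\end{thm}

Indeed, the image of $\alpha^*$ is the group of classes algebraically equivalent to zero (\cite{Lang}; see \cite{BGS} Proposition 3.2 for a modern account), and the quotient is finitely generated by the N\'eron-Severi theorem (\cite{Kahn} Th\'eor\`eme 3).

From now on, fix a normal variety $X$. Choose a normal projective variety $Z$ birational to $X$, and let $Y$ be the normalization of the closure in $X\times A$ of the graph of $X\dashrightarrow Z\dashrightarrow A$. It comes with morphisms
$$X\xleftarrow{\ \pi\ }Y\xrightarrow{\ a\ }A,$$
where $\pi$ is proper and birational. As $X$ is normal, $\pi_*\cO_Y=\cO_X$ and the fibres of $\pi$ are connected. The varieties $Y$ and $Z$ share a smooth dense open subset $O$, and the restriction maps from $\Cl(Y)$ and $\Cl(Z)$ to $\Cl(O)$ are surjective with finitely generated kernels. So $\Cl(Y)/a^*\hA$ is finitely generated by Theorem \ref{base}. We set
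$$g=\dim A,\qquad \rho=\operatorname{rank}\big(\Cl(Y)/a^*\hA\big).$$

The \emph{seesaw theorem} (\cite{Mum} \S 5, Corollary 6) states that if $F$ is a complete variety, $T$ is a variety and $M$ is a line bundle on $F\times T$, then the set $T_1$ of those $t\in T$ for which $M|_{F\times\{t\}}$ is trivial is closed, and $M|_{F\times T_1}$ is pulled back from $T_1$.

\emph{Helly's theorem} states that finitely many convex subsets of a $\Q$-vector space of dimension at most $\rho$ have a common point, provided that any $\rho+1$ of them, not necessarily distinct, do. Radon's inductive proof \cite{Rad} is valid over $\Q$. Namely, if there are at least $\rho+2$ sets and $z_i$ lies in all of them except possibly the $i$-th, choose a nontrivial relation $\sum c_iz_i=0$ with $\sum c_i=0$, scaled so that $\sum_{c_i>0}c_i=1$. Then $\sum_{c_i>0}c_iz_i=\sum_{c_i<0}(-c_i)z_i$ lies in every set.

\vspace{1em}

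For $x\in X$, let $H_x\subset\hA$ be the set of those $P$ such that $a^*P$ is trivial on each irreducible component of $\pi^{-1}(x)$, taken with its reduced structure. By the seesaw theorem, $H_x$ is a closed subgroup of $\hA$. Its identity component $H_x^0$ is an abelian subvariety. For an abelian subvariety $G$ of $\hA$, we put
$$X_G=\{x\in X\mid G\subset H_x\}.$$
The groups $H_x$ are elementary substitutes for the groups of classes that are Cartier at $x$, which are studied in \cite{BGS} and used in \cite{Ben}. The morphisms in the next lemma are close to the partial Albanese maps of Koll\'ar \cite{Kol}.

\begin{lem}\label{descent}
\begin{enumerate}
\item[(i)] The set $X_G$ is open. There is a morphism $b:X_G\to B$ to an abelian variety such that, for every $P\in G$, the restriction of $a^*P$ to $\pi^{-1}(X_G)$ is isomorphic to $\pi^*b^*Q$ for some line bundle $Q$ on $B$.
\item[(ii)] As $G$ varies, there are only finitely many distinct sets $X_G$.
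\end{enumerate}
\end{lem}

\begin{proof}[\textbf{Proof}]
(i) Let $B=\widehat{G}$, and let $q:A\to B$ be dual to the inclusion $G\subset\hA$. The restriction $\mathcal{P}$ to $A\times G$ of the Poincar\'e bundle of $A$ is the pull-back of the Poincar\'e bundle on $B\times G$. Thus $q(z)$ is the class of $\mathcal{P}|_{\{z\}\times G}$ for $z\in A$, and every $P\in G$ is of the form $q^*Q$.

Let $x\in X_G$ and let $F$ be an irreducible component of $\pi^{-1}(x)$. By the seesaw theorem, the pull-back of $\mathcal{P}$ to $F\times G$ comes from $G$, so that $q\circ a$ is constant on $F$. Since $\pi^{-1}(x)$ is connected, $q\circ a$ maps it to a single point. Let $B'$ be an affine neighbourhood of this point. As $\pi$ is proper, $x$ has an open neighbourhood $V$ such that $q\circ a$ maps $\pi^{-1}(V)$ into $B'$. As $\pi_*\cO_Y=\cO_X$, the morphism $\pi^{-1}(V)\to B'$ factors through $V$. In particular $a^*q^*Q$ is trivial on all fibres over $V$, for every $Q$, and $V\subset X_G$. So $X_G$ is open. The local factorizations are unique, hence glue to a morphism $b:X_G\to B$ with $b\circ\pi=q\circ a$.

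(ii) Fix $d\in\{0,\dots,g\}$. The subspace $\Sigma=\{x\in X\mid\dim H_x=d\}$ of the noetherian space $X$ is quasi-compact, so it is covered by finitely many of the open sets $X_{H_x^0}$ with $x\in\Sigma$. If $x,y\in\Sigma$ and $y\in X_{H_x^0}$, then $H_x^0\subset H_y^0$, with equality for dimension reasons. Therefore the map $x\mapsto H_x^0$ takes finitely many values on $X$. Each $X_G$ is a union of fibres of this map.
\end{proof}

The next lemma is a standard fact.

\begin{lem}\label{pure}
If $V$ is a nonempty affine open subset of $X$, every irreducible component of $Y\setminus\pi^{-1}(V)$ has codimension one in $Y$.
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $Y'\subset Y$ be the complement of the components of codimension one. Then $Y'\setminus\pi^{-1}(V)$ has codimension at least two. Since $Y'$ is normal and $V$ is affine, $\pi^{-1}(V)\to V$ extends to a morphism $Y'\to V$. This extension agrees with $\pi$ because $X$ is separated, and so $Y'=\pi^{-1}(V)$.
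\end{proof}

Our last lemma takes over the role played by \cite{Wlo} Lemma 2 in the earlier proofs.

\begin{lem}\label{glue}
Let $G\subset\hA$ be an abelian subvariety and let $V_1,\dots,V_s$ be affine open subsets of $X$. Suppose that there are effective Weil divisors $E_1,\dots,E_s$ on $Y$, all with the same image in $\Cl(Y)/a^*G$, such that $E_j$ has support $Y\setminus\pi^{-1}(V_j)$. Then $W=X_G\cap(V_1\cup\dots\cup V_s)$ is quasi-projective.
\end{lem}

\begin{proof}[\textbf{Proof}]
Set $W_j=W\cap V_j$, and let $M_j$ be the restriction of the sheaf $\cO_Y(E_j)$ to $\pi^{-1}(W)$. By Lemma \ref{descent} (i), there are line bundles $Q_j$ on $B$ with $M_j\simeq M_1\otimes\pi^*b^*Q_j$. Since $M_j$ is trivial on $\pi^{-1}(W_j)$, the sheaf $M_1$ is isomorphic to $\pi^*b^*Q_j^{-1}$ there. The $W_j$ cover $W$ and $\pi_*\cO_Y=\cO_X$, so the projection formula shows that $L=\pi_*M_1$ is a line bundle on $W$ and that $\pi^*L\simeq M_1$. For the same reason, the canonical section of $M_j\simeq\pi^*(L\otimes b^*Q_j)$ is the pull-back of a section $s_j$ of $L\otimes b^*Q_j$. The nonvanishing locus of $s_j$ is $W_j$.

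As $B$ is projective, it carries a line bundle $R$ such that all the $R\otimes Q_j^{-1}$ are globally generated. Consider the sections $s_j\otimes b^*t$ of $L'=L\otimes b^*R$, for $1\leq j\leq s$ and $t\in H^0(B,R\otimes Q_j^{-1})$. Their nonvanishing loci cover $W$. Each of these loci is open in some $V_j$, hence quasi-affine.

It follows that $L'$ is ample. Indeed, let $x\in W$ and let $\sigma$ be one of these sections that does not vanish at $x$. On the quasi-affine variety $\{\sigma\neq0\}$, choose a function $f$ such that $\{f\neq 0\}$ is an affine neighbourhood of $x$. For $m\gg0$, $f\sigma^m$ extends to a section $\tau$ of $L'^{\otimes m}$ on $W$, and this affine neighbourhood is the nonvanishing locus of $\sigma\tau$.
\end{proof}

Everything is now in place.

\begin{proof}[\textbf{Proof of Proposition \ref{key}}]
Consider the union of the open subsets $V^n$ of $X^n$, where $V$ runs over the nonempty affine open subsets of $X$. Since $X^n$ is noetherian, it is already the union of finitely many of them, say $U_1^n,\dots,U_r^n$. In other words:
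\begin{quote}
$(\ast)$\quad a set of at most $n$ points that lies in some affine open subset of $X$ lies in one of $U_1,\dots,U_r$.
\end{quote}
By Lemma \ref{descent} (ii), there are only finitely many open sets of the form $X_G\cap U$, where $U$ is a union of intersections of some of the $U_i$. We let $\mathcal{W}$ consist of those that are quasi-projective. By Lemma \ref{pure}, $Y\setminus\pi^{-1}(U_i)$ is the support of a reduced Weil divisor $D_i$, possibly zero.

Let $S$ be as in the statement. We first choose $G$. For a finite subset $T$ of $S$, write $H_T=\bigcap_{t\in T}H_t$, with $H_\emptyset=\hA$. Starting from $T=\emptyset$, add points of $S$ to $T$ one at a time, for as long as this can be done so as to lower $\dim H_T$. The process ends with a set $T$ of at most $g$ points. Let $G$ be the identity component of $H_T$. For every $x\in S$, the closed subgroup $H_T\cap H_x$ has the same dimension as $H_T$, hence contains $G$. Thus $S\subset X_G$.

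Let $I=\{i\mid T\subset U_i\}$, and let $\Lambda$ be the subgroup of $\Cl(Y)/a^*G$ generated by the $D_i$ with $i\in I$. We claim that $\dim\Lambda\otimes\Q\leq\rho$. Suppose that the class of a divisor $\sum_{i\in I}m_iD_i$ is $a^*P$ for some $P\in\hA$. Then $a^*P$ is trivial on $\pi^{-1}(\bigcap_{i\in I}U_i)$, which contains the fibres over $T$. So $P\in H_T$, and a positive multiple of $P$ belongs to $G$. The kernel of $\Lambda\to\Cl(Y)/a^*\hA$ is therefore torsion, which proves the claim.

For $x\in S$, let $I_x=\{i\in I\mid x\in U_i\}$, and let $K_x\subset\Lambda\otimes\Q$ be the convex hull of the classes $[D_i]$ with $i\in I_x$. Only finitely many distinct sets $K_x$ occur. Given $x_0,\dots,x_\rho\in S$, the subset $T\cup\{x_0,\dots,x_\rho\}$ of $S$ has at most $n$ elements, so by $(\ast)$ it is contained in some $U_i$. Then $i\in I$ and $[D_i]\in K_{x_0}\cap\dots\cap K_{x_\rho}$. By Helly's theorem, all the $K_x$ have a common point $\delta$.

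Let $J_1,\dots,J_s$ be the distinct sets among the $I_x$. For each $j$, write
$$\delta=\sum_{i\in J_j}c_{ij}[D_i],\qquad c_{ij}\in\Q_{\geq0},\quad \sum_{i\in J_j}c_{ij}=1.$$
If $m>0$ is sufficiently divisible, the effective divisors $E_j=\sum_{i\in J_j}mc_{ij}D_i$ have integral coefficients and the same image in $\Lambda$. Let $V_j$ be the intersection of the $U_i$ with $i\in J_j$ and $c_{ij}>0$. It is affine because $X$ is separated, and the support of $E_j$ is $Y\setminus\pi^{-1}(V_j)$. By Lemma \ref{glue}, $W=X_G\cap(V_1\cup\dots\cup V_s)$ is quasi-projective, so $W\in\mathcal{W}$. Finally, a point $x\in S$ lies in $X_G$, and it lies in $V_j$ for the index $j$ such that $J_j=I_x$. Hence $S\subset W$.
\end{proof}

We close with the case of an arbitrary base field (\cite{Ben} Theorem 9). The reduction to Theorem \ref{main} is Benoist's, slightly rearranged, and is included for completeness.

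\begin{thm}\label{anyfield}
A normal separated scheme $X$ of finite type over a field $K$ has only finitely many maximal quasi-projective open subschemes.
\end{thm}

\begin{proof}[\textbf{Proof}]
Treating the connected components separately, we may assume that $X$ is integral. Let $X'$ be the normalization of $(X_{\bar K})_{\mathrm{red}}$, where $\bar K$ is an algebraic closure of $K$. It is a finite disjoint union of normal varieties over $\bar K$, so by Theorem \ref{main} it has finitely many maximal quasi-projective open subschemes $W_1,\dots,W_m$. The morphism $f:X'\to X$ is integral, hence closed, and the sets $O_j=X\setminus f(X'\setminus W_j)$ are open. If $U\subset X$ is a quasi-projective open subscheme, then $f^{-1}(U)$ is finite over $U_{\bar K}$, hence quasi-projective, and so $U$ is contained in some $O_j$. It thus suffices to prove that each nonempty $O_j$ is quasi-projective.

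The scheme $f^{-1}(O_j)\subset W_j$ is quasi-projective over $\bar K$, and it is finite and surjective over $(O_j)_{\bar K}$. By \cite{EGA4} Th\'eor\`emes 8.8.2 and 8.10.5, these data and properties descend to a finite extension of $K$. We obtain a finite surjective morphism $O'\to O_j$ with $O'$ quasi-projective over $K$, and after passing to a dominant irreducible component we may assume that $O'$ is integral. Since $O_j$ is normal, the norm of an ample line bundle on $O'$ is an ample line bundle on $O_j$ (\cite{EGA2} Proposition 6.6.1 and Corollaire 6.6.2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} O. Benoist, Quasi-projectivity of normal varieties, \emph{Int. Math. Res. Not.} 2013, no. 17, 3878--3885.

\bibitem{BB} A. Bia\l ynicki-Birula, Finiteness of the number of maximal open subsets with good quotients, \emph{Transform. Groups} 3 (1998), 301--319.

\bibitem{BGS} S. Boissi\`ere, O. Gabber and O. Serman, Sur le produit de vari\'et\'es localement factorielles ou $\Q$-factorielles, arXiv:1104.1861.

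\bibitem{Far} M. Farnik, On strengthening of the Kleiman-Chevalley criterion, \emph{Proc. Amer. Math. Soc.} 141 (2013).

\bibitem{EGA2} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique II, \emph{Publ. Math. IH\'ES} 8 (1961).

\bibitem{EGA4} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, \emph{Publ. Math. IH\'ES} 28 (1966).

\bibitem{Kahn} B. Kahn, Sur le groupe des classes d'un sch\'ema arithm\'etique, \emph{Bull. Soc. Math. France} 134 (2006), 395--415.

\bibitem{Kle} S. L. Kleiman, Toward a numerical theory of ampleness, \emph{Ann. of Math.} 84 (1966), 293--344.

\bibitem{Kol} J. Koll\'ar, What determines a variety?, arXiv:2002.12424.

\bibitem{Lang} S. Lang, \emph{Abelian varieties}, Interscience, 1959.

\bibitem{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Pep} C. P\'epin, Mod\`eles semi-factoriels et mod\`eles de N\'eron, \emph{Math. Ann.} 355 (2013), 147--185.

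\bibitem{Rad} J. Radon, Mengen konvexer K\"orper, die einen gemeinsamen Punkt enthalten, \emph{Math. Ann.} 83 (1921), 113--115.

\bibitem{Wlo} J. W\l odarczyk, Maximal quasiprojective subsets and the Kleiman-Chevalley quasiprojectivity criterion, \emph{J. Math. Sci. Univ. Tokyo} 6 (1999), 41--47.

\end{thebibliography}

\end{document}
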